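# The specific heat of superlattices in a magnetic field beyond the spin wave approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the superlattice model of Mélin and Fominaya, with (i) strong ferromagnetic exchange $J_\parallel$ in the layers, (ii) antiferromagnetic exchange between layers, (iii) in-plane dipolar interactions, (iv) magnetocrystalline anisotropy. For every fixed spin, including $S=1/2$, we prove that spin wave theory gives the exact leading term of the thermal free energy as $J_\parallel\to\infty$, with a power law error. This holds in the canted phase, at the canting transition and in the aligned phase, for perpendicular and longitudinal fields. The limiting specific heat has a cusp maximum at the canting field at every temperature. Its anisotropy with respect to the field direction changes sign.

## 1 Introduction

A stack of ferromagnetic films with weak antiferromagnetic coupling passes from a canted to an aligned state as a magnetic field is increased. Mélin and Fominaya [1] studied the calorimetric signature of this transition. They kept the quadratic part of the Holstein–Primakoff expansion [2] and evaluated the specific heat numerically at 3 K, with an in-plane exchange of 100 K and other couplings of about 1 K. With dipolar interactions and anisotropy, they found a maximum at the transition and a larger specific heat for a perpendicular field. Their formulas correspond to $S=1/2$, where an expansion in $1/S$ gives no control.

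For isotropic ferromagnets, the spin wave free energy was first justified at large spin [3,4]. At fixed spin it was obtained in three dimensions [5], in one dimension [6], and recently by Klippel in two dimensions and for long range exchange [7]. In these works the ground state is a known product state and the magnon number is conserved.

Both properties fail in the superlattice. Magnons are created in pairs, and the harmonic zero point energy per spin, of order $\ln J_\parallel/J_\parallel$, exceeds the thermal free energy. Part of it comes from short wavelengths, where magnon interactions are strong. The closest analogue is the Bogoliubov free energy of the dilute Bose gas [8]. We know of no such result for a canted magnet at fixed spin.

We show here that the ratio of the weak couplings to $J_\parallel$ is enough to control the calculation. The short wavelength pairs only shift the free energy by a temperature independent amount. The use of Dirichlet and Neumann cells follows [5], and the removal of high momentum pairs follows the strategy used for the Bose gas [8]. We also use Dyson's boson map [9] and the localization method of Lieb and Solovej [10].

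## 2 Description of the model and results

### 2.1 Hamiltonian

Spins $S$ occupy the sites $x=(r,z)\in\mathbb Z^2\times\mathbb Z$, and $\mathbf e_3$ is normal to the layers. Put $J=J_\parallel$ and $G_{xy}=S^2-\mathbf S_x\cdot\mathbf S_y\ge0$, with $G_{xx}=0$. Let $H_0$ be the sum of $G_{xy}$ over in-plane nearest neighbor bonds. Up to a constant, the Hamiltonian of [1] is
$$H=JH_0+J_\perp\sum_x\mathbf S_x\cdot\mathbf S_{x+\mathbf e_3}+\frac12\sum_z\sum_{r\ne r'}\mathbf S_{r,z}\cdot W(r-r')\mathbf S_{r',z}-h\,\mathbf e\cdot\sum_x\mathbf S_x,\tag{1}$$
$$W(r)=(J_d-K\,1_{|r|=1})\,\frac{1-3\hat r\hat r^T}{|r|^3}.\tag{2}$$
By the square symmetry,
$$W_0:=\sum_{r\ne0}W(r)=\frac DS\Big(\mathbf e_3\mathbf e_3^T-\frac13\Big),\qquad D=\frac{3S}2\Big(J_d\sum_{r\neq0}|r|^{-3}-4K\Big).\tag{3}$$

We assume $J_\perp>0$, $J_d\ge0$, and either $D>0$ (easy plane) or $J_d=K=0$. For a perpendicular field, $\mathbf e=\mathbf e_3$ and we set $(D_\perp,D_\parallel)=(D,0)$. For a longitudinal field, $\mathbf e$ is any unit vector in the plane and $(D_\perp,D_\parallel)=(0,D)$. Define
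$$j=SJ_\perp,\qquad h_c=4j+D_\perp,\qquad\cos\alpha=\min(1,h/h_c),\qquad\mu=\cos\alpha\;\mathbf e\cdot\mathbf e_3.\tag{4}$$

### 2.2 Classical ground state and spin wave spectrum

Let layer $z$ point along $\mathbf n_z$. With a suitable choice of the constant in (1), the classical energy per column is $S\mathcal E(\mathbf n)$, where
$$\mathcal E=\sum_z\frac j2|\mathbf n_z+\mathbf n_{z+1}-2\cos\alpha\,\mathbf e|^2+\sum_z\Big[\frac D2(n_z^3-\mu)^2+(h-h_c)_+(1-\mathbf e\cdot\mathbf n_z)\Big].\tag{5}$$
For an open stack of $m$ layers, the first sum has $m-1$ terms. The zeros of $\mathcal E$ are
$$\mathbf n^*_z=\cos\alpha\,\mathbf e+(-1)^z\sin\alpha\,\mathbf f,\tag{6}$$
where $|\mathbf f|=1$, $\mathbf f\perp\mathbf e$ if $h>0$, and $\mathbf f\perp\mathbf e_3$ if $D>0$. At $h=0$ the vector $\mathbf e$ is irrelevant. We then take $\mathbf e=\mathbf e_3$ if $D>0$, and any $\mathbf e\perp\mathbf f$ otherwise.

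If $\mathcal E(\mathbf n)\le1$, there is a zero $\mathbf n^*$ with
$$\max_z|\mathbf n_z-\mathbf n_z^*|\le Cm\,\mathcal E(\mathbf n)^{1/4}.\tag{7}$$
Indeed $\mathbf n_{z+1}=2\cos\alpha\,\mathbf e-\mathbf n_z+O(\mathcal E^{1/2})$. Taking lengths gives $\cos\alpha\,(\mathbf e\cdot\mathbf n_1-\cos\alpha)=O(\mathcal E^{1/2})$, and also $D(n^3_1-\mu)=O(\mathcal E^{1/2})$. These relations locate $\mathbf n_1$ within $O(\mathcal E^{1/4})$, and the recursion gives (7).

We split the quantum Hamiltonian in the same way, as $H=JH_0+\sum_xI_x+\sum_zV_z[W]$, with
$$I_x=J_\perp\big[\mathbf S_x\cdot\mathbf S_{x+\mathbf e_3}-2S\cos\alpha\,\mathbf e\cdot(\mathbf S_x+\mathbf S_{x+\mathbf e_3})+S^2(1+2\cos^2\alpha)\big].\tag{8}$$
The operator $V_z[W]$ contains the $W$ term of layer $z$, the remaining field and a constant. The classical values of $I_x$ and $V_z$ give the two sums in (5).

At $\mathbf n^*$ we use the transverse axes $\mathbf f\times\mathbf e$ and $\cos\alpha\,\mathbf f-(-1)^z\sin\alpha\,\mathbf e$. The Hessian of $\mathcal E$ is then $U_1\oplus U_2$, with tridiagonal matrices $U_i\ge0$ that do not depend on $\mathbf f$. Away from the end layers their symbols are
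$$\begin{aligned}u_1(k)&=2j(1+\cos k)+D_\parallel+(h-h_c)_+,\\ u_2(k)&=2j(1+\cos2\alpha\cos k)+D_\perp\sin^2\alpha+(h-h_c)_+.\end{aligned}\tag{9}$$
With $\epsilon=SJq_\parallel^2$, the spin wave frequency is $\omega=\sqrt{(\epsilon+u_1)(\epsilon+u_2)}$. We put
$$\Phi(T)=T\int_{-\pi}^\pi\frac{dk}{2\pi}\int_0^\infty d\epsilon\,\ln(1-e^{-\omega/T}).\tag{10}$$

### 2.3 Results

Let $f(T)$ be the free energy per spin of (1) in the thermodynamic limit. It exists because the interaction is summable.

**Theorem 1.** Fix $S,J_\perp,J_d,K$, the field $h\ge0$ and $T_0>0$. There is $\gamma>0$ such that, as $J\to\infty$,
$$f(T)-f(0)=\frac{\Phi(T)}{4\pi SJ}+O(J^{-1-\gamma}),\qquad0\le T\le T_0.\tag{11}$$
The error is uniform in $T$, and uniform for $h$ in compact subsets of $(0,\infty)$.

The specific heat at temperature resolution $\tau$ is
$$c_\tau(T)=-T\,\frac{f(T+\tau)-2f(T)+f(T-\tau)}{\tau^2}.\tag{12}$$
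This is $T$ times a weighted average of $-f''$ over $(T-\tau,T+\tau)$. Since $\Phi$ is smooth for $T>0$, the choice $\tau=J^{-\gamma/4}$ in (11) gives
$$4\pi SJ\,c_\tau(T)=\mathcal C(T,h)+O(J^{-\gamma/2}),\qquad\mathcal C=\int_{-\pi}^\pi\frac{dk}{2\pi}\int_0^\infty d\epsilon\,\frac{(\omega/2T)^2}{\sinh^2(\omega/2T)}.\tag{13}$$
We write $\mathcal C_\perp$ and $\mathcal C_\parallel$ for the two field directions.

**Theorem 2.**

(i) For every $T>0$, $\mathcal C$ has a cusp maximum at $h_c$. The left derivative there is positive, and the right derivative is negative for all $h\ge h_c$. If $D_\perp\ge4j$, this maximum is global.

(ii) Let $D>0$. Then $\mathcal C_\perp>\mathcal C_\parallel$ at all temperatures if $h\ge4j+D$. The same inequality holds at any $h>0$ if $T$ is large enough.

(iii) Let $D>0$ and $h=4j$. At low temperature the inequality is reversed:
$$\lim_{T\to0}\frac{\mathcal C_\parallel}{\mathcal C_\perp}=\Big(\frac{8j+D}{4j+D}\Big)^{3/2}>1.\tag{14}$$

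Sections 3–5 prove Theorem 1, and Section 6 proves Theorem 2.

We write $F[X]=-T\ln\operatorname{Tr}e^{-X/T}$, and $s$ for the entropy of a state. Constants $C,c>0$ do not depend on $J$ or on $T\in(0,T_0]$, so the estimates extend to $T=0$. We work on a torus of $N$ sites with periodized couplings, and omit terms that are $o(N)$.

## 3 Reduction to a finite cell

### 3.1 Exchange inequalities

For a path $x_0,\dots,x_n$ of distinct sites, $G_{x_0x_n}\le2n\sum_iG_{x_{i-1}x_i}$ [5, proof of Proposition 5.2]. Summing over paths with one corner gives, for an in-plane vector $r$ and a square $Q$ of total spin $\Sigma$,
$$\sum_xG_{x,x+r}\le C|r|^2H_0,\qquad S|Q|-\Sigma\le\frac1{S|Q|}\sum_{x,y\in Q}G_{xy}\le C|Q|H_0(Q).\tag{15}$$

At most $(2S|Q|+1)|Q|^k$ states have $S|Q|-\Sigma=k$. As in [5], we cut the layers into squares with $|Q|\asymp J/\ln J$, with a small enough prefactor. Each square then has partition function at most $J^C$, so
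$$F[\tfrac14JH_0]\ge-CN\ln^2J/J.\tag{16}$$

**Lemma 1.** Let $Z\ge0$, let $P$ project on its kernel, and suppose $1-P\le CZ$. If $PYP=0$ and $\pm Y\le C(1+Z)$, then $\pm Y\le\lambda Z+C'/\lambda$ for $\lambda\ge C'$. If $\|Y\|\le C$, this holds for all $\lambda>0$.

*Proof.* We have $|\langle\psi',Y\psi\rangle|\le C\|(1+Z)^{1/2}\psi'\|\,\|(1+Z)^{1/2}\psi\|$. Splitting a unit vector as $P\psi+(1-P)\psi$ gives $|\langle Y\rangle|\le C\langle Z\rangle^{1/2}+C\langle Z\rangle$, which proves the first claim. For bounded $Y$ and small $\lambda$ the claim is trivial. ∎

Call $\mathbf S_x\cdot w\mathbf S_y-\mathbf S_{x'}\cdot w\mathbf S_{y'}$ a *rearrangement* if $x\ne y$ and $x'\ne y'$ lie in one layer. States of maximal spin are permutation symmetric. Lemma 1 therefore applies, with $Z$ the sum of $G$ over pairs of these sites.

Suppose that for each $0<|r|\le J$ we have $O(1)$ rearrangements attached to each of at most $M$ sites $x$. Suppose they have $|w|\le C|r|^{-3}$ and involve only sites within $O(1)$ of $x$ or $x+r$. Taking $\lambda=c\theta J/(|r|\ln J)$ and using (15), their sum $Y$ obeys
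$$\pm Y\le\theta JH_0+CM\ln^2J/(\theta J),\qquad0<\theta\le1.\tag{17}$$

### 3.2 Block spins

A kernel of real symmetric matrices $w_{xy}=w_{yx}$, with $x\ne y$ in one layer, is *admissible* if:

- $|w_{xy}|\le C|x-y|^{-3}$, and its range is at most $J$;
- its row sum $w=\sum_yw_{xy}$ does not depend on $x$.

Take layers of $\mathcal A$ sites, periodic or square, tiled by squares $Q$ of side $b$, a power of two. Let $\mathbf M_Q$ be the average spin in $Q$.

**Lemma 2.** Let $X=\sum_{x\ne y}\mathbf S_x\cdot w_{xy}\mathbf S_y$ with an admissible kernel, and put $Q'=Q$. Alternatively, let $X=\sum_r\mathbf S_{r,z}\cdot w\mathbf S_{r,z+1}$ with $|w|\le C$, and put $Q'=Q+\mathbf e_3$. Set $\bar X=\sum_Q|Q|\,\mathbf M_Q\cdot w\mathbf M_{Q'}$. If $0<\theta\le1$ and $4\le b^2\le c\theta J/\ln J$, then
$$\pm(X-\bar X)\le\theta JH_0+C\mathcal A\Big(b^{-2}+\frac{\ln^2J}{\theta J}\Big),\tag{18}$$
where $H_0$ is restricted to the layers involved.

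*Proof.* In the second case, let $X_k$ be $\bar X$ for side $2^k$, so that $X_0=X$. In the first case, put
$$X_k=\sum_Q\frac1{|Q|-1}\sum_{x\ne y\in Q}\mathbf S_x\cdot w\mathbf S_y,\qquad k\ge1.$$
This differs from the corresponding $\bar X$ by $O(1)$ per square. Since the row sums are constant, $X-X_1$ is a sum of rearrangements and obeys (17).

In both cases $X_k-X_{k+1}$ is a sum, over squares $\hat Q$ of side $2^{k+1}$, of operators
$$Y=|Q|\sum_{Q\subset\hat Q}(\mathbf M_Q-\mathbf M_{\hat Q})\cdot w(\mathbf M_{Q'}-\mathbf M_{\hat Q'})+O(1).$$
Put $Z=|Q|H_0(\hat Q\cup\hat Q')$. Permutation symmetry gives $PYP=0$, and (15) gives $1-P\le CZ$. For real $a_x$ with zero sum,
$$\Big|\sum_xa_x\mathbf S_x\Big|^2=S\sum_xa_x^2-\sum_{x,y}a_xa_yG_{xy}.$$
Together with (15), this gives $\pm Y\le C(1+Z)$. We apply Lemma 1 with $\lambda\asymp\theta J/(|Q|\ln J)$ and sum over the $O(\ln J)$ scales. ∎

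Since $|\mathbf M_Q|^2\le S^2+S/|Q|$, we can complete the squares for block spins as in (5). For an admissible kernel $w$ with row sum $W_0$, and $\beta=b^{-2}+\ln^2J/J$, we obtain
$$\begin{aligned}\sum_rI_{r,z}&\ge-\tfrac16JH_0-C\mathcal A\beta,\\ V_z[w]&\ge\frac D{2S}\sum_Q|Q|(M_Q^3-S\mu)^2-\tfrac16JH_0-C\mathcal A\beta.\end{aligned}\tag{19}$$
Again $H_0$ involves only the layers concerned.

### 3.3 Long range part of the dipolar interactions

Put $R=J^{2/5}$. Let $\rho$ be a fixed smooth radial probability density in $\mathbb R^3$, rescaled to have support in the ball of radius $R/2$. Let $\Psi$ be the restriction of $\rho*\rho*|\cdot|^{-1}$ to the plane, and define
$$W^t=J_d\big(-\nabla\nabla^T\Psi\oplus\Delta\Psi\big).$$
By Newton's theorem, $W^t=W$ for $|r|\ge R$. Also $|W^t|\le C(R+|r|)^{-3}$.

The Fourier transform of $W^t$ is $J_d\hat\Psi(q)(qq^T\oplus-q^2)$. It vanishes at $q=0$, and $0\le q^2\hat\Psi\le C_nR^{-1}(1+R|q|)^{-n}$ for every $n$. Let $\chi$ be the uniform average over a square whose side $b_1\asymp J^{1/3}$ is a power of two. By Poisson summation, the lattice transform of $W^t$ has three properties:

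- its in-plane block is nonnegative;
- it is $O(J^{-2})$ at $q=0$;
- its norm is at most $CR^{-1}|\hat\chi(q)|^2+O(J^{-2})$.

Define $W_R=W-W^t$ on $r\ne0$, with the nearest neighbor values adjusted by $O(R^{-3})$ so that the row sum is $W_0$. This kernel is admissible. Let $H_R$ be the corresponding Hamiltonian. For any bounded vectors $\mathbf a_z$, the three properties give
$$-\frac CR\sum_x(\chi*S^3_x-S\mu)^2-\frac{CN}{R^3}\le H-H_R\le\frac CR\sum_x|\chi*\mathbf S_x-\mathbf a_z|^2+\frac{CN}{R^3}.\tag{20}$$

If $J_d=0$, then $H=H_R$. Otherwise $D>0$, and we use (19) with $b=b_1$, averaged over translations of the tiling. This bounds the sum on the left of (20) by $C(H_R+CNb_1^{-2})$. Hence
$$H\ge(1-C/R)H_R-CNJ^{-16/15}.$$
With $b^2\asymp J/\ln J$, (19) also gives $H_R\ge\frac12JH_0-CN\ln^2J/J$.

A classical trial state shows that $f\le0$. By (16), every state satisfies $Ts\le\frac14\langle JH_0\rangle+CN\ln^2J/J$. Combining these facts, the Gibbs state of $H$ obeys
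$$\langle JH_0\rangle\le CN\ln^2J/J,\qquad\langle H\rangle\ge\langle H_R\rangle-CNJ^{-16/15}.\tag{21}$$

### 3.4 Cells

Tile the torus by cells $\Lambda$ consisting of $m$ layers of $\ell\times\ell$ sites, with $m$ even and $\ell$ a power of two. For a small $\delta>0$ we take
$$L=\ell/\sqrt J\asymp J^\delta,\qquad m\asymp L,\qquad E_0=L^2m\ln^2J,\qquad\nu=\lceil L^6\rceil,\qquad E_1=\nu^{12}.$$
A quantity is *negligible* if it is $O(L^CJ^{-c})$, with $C$ and $c$ independent of $\delta$. We write $\approx$ for equality up to a term of negligible norm. We choose $\delta$ so small that all such terms below are $O(\nu^{-20})$.

Let $x',x''$ be the two neighbors of $x$ in its $2\times2$ square. If $x$ and $y$ lie in different cells, we replace the term $\mathbf S_x\cdot w\mathbf S_y$, where $w=W_R(x-y)$, by
$$\mathbf S_x\cdot w\mathbf S_{x'}+\mathbf S_x\cdot w\mathbf S_{x''}-\mathbf S_{x'}\cdot w\mathbf S_{x''}.$$
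In each cell this produces an admissible kernel with row sum $W_0$. Let $V_\Lambda$ be the sum of the resulting $V_z$ and of the $I_x$ internal to the cell.

The replacements affect only a fraction $O(R/\ell)=O(J^{-1/10})$ of the sites. By (17),
$$H_R=JH_0+\sum_\Lambda V_\Lambda+\sum_{\rm cut}I_x+H_{\rm rem},\qquad\pm H_{\rm rem}\le J^{-1/20}\Big(JH_0+CN\frac{\ln^2J}J\Big).\tag{22}$$
Here "cut" denotes the vertical bonds between cells. With $\mathcal K^{\rm N}=JH_0(\Lambda)$, (19) and (16) give
$$\mathcal K^{\rm N}+V_\Lambda\ge\tfrac12\mathcal K^{\rm N}-CE_0,\qquad F[\tfrac14\mathcal K^{\rm N}]\ge-CE_0.\tag{23}$$

## 4 Spin waves in a cell

### 4.1 Holstein–Primakoff representation

Quantize layer $z$ along an arbitrary direction $\mathbf n_z$. In the local frame, $S_x^3=S-n_x$ and $S_x^+=\sqrt{2S}\,b_x$, where $b_x=\sqrt{1-n_x/2S}\,a_x$. The spin space is the subspace $n_x\le2S$ of the boson Fock space. Put $\mathcal N=\sum_xn_x$. We have exactly
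$$G_{xy}=S(n_x+n_y-b_x^\dagger b_y-b_y^\dagger b_x)-n_xn_y,\tag{24}$$
$$V_\Lambda=S\ell^2\mathcal E(\mathbf n)+V_1+Y+\mathsf B+\mathsf B^\dagger.\tag{25}$$
Here $V_1$ is linear in the $b$'s and $\mathsf B^\dagger=\frac12\sum_{x\ne y}B_{xy}b_x^\dagger b_y^\dagger$. The operator $Y$ collects the terms $n_x$, $b_x^\dagger b_y$, $n_xb_y$, $n_xb_y^\dagger$ and $n_xn_y$, with $x\ne y$. All kernels have uniformly summable rows.

Put $\mathsf b_z=\sum_rb_{r,z}$ and $\mathcal N_0=\ell^{-2}\sum_z\mathsf b_z^\dagger\mathsf b_z\le\mathcal N$. For $\nu^{-2}\le\theta\le1$,
$$\pm V_1\le\tfrac12S\ell^2\mathcal E+C\mathcal N_0,\qquad\pm Y\le C\mathcal N,\qquad\pm(\mathsf B+\mathsf B^\dagger)\le\theta\mathcal K^{\rm N}+C\mathcal N+CE_0/\theta.\tag{26}$$

For the first bound, constant row sums give $V_1=\sum_z(g_z\mathsf b_z^\dagger+{\rm h.c.})$, with $g$ proportional to the gradient of $\mathcal E$. Since $\mathcal E\ge0$ has a bounded Hessian, $\sum_z|g_z|^2\le C\mathcal E$. The second bound follows from $b_x^\dagger b_x\le n_x\le2S$, and it holds separately for the cubic terms of $Y$. For the third, apply Lemma 2 with $b^2\asymp\theta J/\ln J$. By the Cauchy–Schwarz inequality, the block version of $\mathsf B+\mathsf B^\dagger$ is bounded by $C\sum_Q(1+\sum_{x\in Q}n_x)$.

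In the rest of this section, $\mathbf n=\mathbf n^*$, so $\mathcal E=V_1=0$. Let $\partial_x$ count the in-plane neighbors of $x$ outside the cell. We define Neumann and Dirichlet Hamiltonians by
$$\begin{aligned}H^{\rm N}&=\mathcal K^{\rm N}+V_\Lambda+\mathcal N_0,\\ H^{\rm D}&=\mathcal K^{\rm D}+V_\Lambda+C_1\sum_r(n_{r,1}+n_{r,m}),\qquad\mathcal K^{\rm D}=\mathcal K^{\rm N}+JS\sum_x\partial_xn_x.\end{aligned}\tag{27}$$
The constant $C_1$ is fixed in Section 5.3. We include the last term of each Hamiltonian in $Y$. A superscript $\#$, or no superscript on $\mathcal K$, stands for either case.

Let $t=-JS\Delta$ be the in-plane Laplacian with the corresponding boundary condition. Denote its eigenvalues by $\epsilon_p$, its real eigenfunctions by $\varphi_p$, and its second quantization by $\mathcal T$. Let $\pi$ project on the modes with $\epsilon_p\le E_1$. All sums over $p$ are restricted to these modes.

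Writing $a_{p,z}=(\mathsf x_{p,z}+i\mathsf y_{p,z})/\sqrt2$, we define
$$H^\#_{\rm sw}=\sum_p{:}\tfrac12\big[\mathsf x_p\cdot(\epsilon_p+U_1)\mathsf x_p+\mathsf y_p\cdot(\epsilon_p+U_2)\mathsf y_p\big]{:}+\text{extra term}.\tag{28}$$
The extra term is the number of bosons in the constant mode for N. For D, it is $C_1$ times the number of bosons in the two end layers. The pair kernel of (28) is $B_0=\pi\otimes\frac12(U_1-U_2)$. Put $B_1=B-B_0$.

### 4.2 Long wavelength magnons

Let $\mathcal F_0$ be the space of at most $\nu$ bosons, all in the range of $\pi$. The estimates below are unchanged if $\nu$ is replaced by $\nu+2$. For a symmetric kernel $g$, put $A^\dagger(g)=\frac12\sum g_{xy}a_x^\dagger a_y^\dagger$. We identify $g$ with the vector that $A^\dagger(g)$ creates from the vacuum.

Dyson's map [9] is the diagonal operator
$$\Theta=\prod_x\prod_{0\le i<n_x}(1-i/2S)_+^{1/2},$$
which maps Fock space onto the spin space. Direct calculation gives $b_x^\dagger\Theta=\Theta a_x^\dagger$ and $b_x\Theta=\Theta(1-n_x/2S)a_x$. Hence
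$$\mathcal K\Theta=\Theta(\mathcal T+J\mathcal W),\qquad\mathcal W=\tfrac12\sum_{\langle xy\rangle}a_x^\dagger a_y^\dagger(a_x-a_y)^2.\tag{29}$$

**Lemma 3.** Let $\phi,\phi'\in\mathcal F_0$ be unit vectors.

(a) We have $(\pi\otimes1)B_1\approx0$ in Hilbert–Schmidt norm, and
$$\Theta\phi\approx\phi,\qquad\mathcal K\Theta\phi\approx\Theta\mathcal T\phi,\qquad\mathsf B\Theta\phi\approx\Theta A(B_0)\phi.$$

(b) $\langle\Theta\phi',H^\#\Theta\phi\rangle\approx\langle\phi',H^\#_{\rm sw}\phi\rangle$.

(c) In the Neumann case, if $\xi\perp\Theta\mathcal F_0$ has at most $\nu$ magnons, then $\langle\xi,\mathcal K\xi\rangle\ge cE_1\|\xi\|^2$.

*Proof.* There are $O(L^2E_1)$ modes, and they satisfy $|\varphi_p|\le2/\ell$ and $|\nabla\varphi_p|\le C\sqrt{E_1/J}/\ell$. With $\varrho=C\nu E_1/J$, it follows that
$$\|a_x\phi\|^2\le\varrho,\qquad\|(a_x-a_y)\phi\|^2\le\varrho E_1/J$$
for neighboring $x,y$. These bounds can be iterated, since $a_x\phi\in\mathcal F_0$.

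Now $1-\Theta^2\le\sum_xa_x^{\dagger2}a_x^2$, so $\|(1-\Theta)\phi\|^2\le\ell^2m\varrho^2\approx0$. Also
$$\|J\mathcal W\phi\|^2\le C\nu^2J^2\sum_{\langle xy\rangle}\|(a_x-a_y)^2\phi\|^2\le L^C/J.$$
An admissible kernel acts on $\varphi_p$ as its row sum, up to a pointwise error $C\ln J\,\|\nabla\varphi_p\|_\infty$. This error has negligible $\ell^2$ norm.

Replacing $b_x\Theta$ by $\Theta a_x$ in a quadratic term costs at most $\ell^2m\nu^C\varrho^{3/2}\approx0$. The matrix elements of the cubic and quartic terms obey the same bound. Finally, the quadratic terms of (25), with kernels replaced by row sums, are the normal ordered Hessian of $\mathcal E$. This proves (a) and (b).

For (c), let $P_{xy}$ be the kernel of $e^{-t/E_1}$. It is stochastic, and $P_{xy}\le CE_1/J$. It is the law of a free random walk of variance $O(J/E_1)$, folded into the square by reflections. Folding the paths used in (15) gives
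$$\sum_{x,y}P_{xy}G_{xy}\le C\mathcal K/E_1.$$
On states with at most $\nu$ magnons, (24) shows that the left side is $\approx2S(\mathcal N-\sum P_{xy}b_x^\dagger b_y)$.

We may replace $b$ by $a$ in this expression. Indeed, for a unit vector $\psi$, the vector $\delta_x=(a_x-b_x)\psi$ vanishes on configurations where $x$ is empty. Thus $\sum_{x,y}|\langle\delta_x,\delta_y\rangle|\le\nu^2$, so $\sum P_{xy}\langle\delta_x,\delta_y\rangle\approx0$. The Cauchy–Schwarz inequality handles the cross terms.

Since $1-e^{-t/E_1}\ge c(1-\pi)$, the number of bosons outside the range of $\pi$ is at most $C\mathcal K/E_1$ plus a negligible term. By (a), the projection of $\xi/\|\xi\|$ on $\mathcal F_0$ is negligible. This gives (c). ∎

### 4.3 Zero point pairs

Put $\mathfrak q(\psi)=\langle\psi,(\mathcal K+1)\psi\rangle$. Every two-magnon spin state $\psi$ can be written as $\Theta g$, with
$$\langle g,(\mathcal T+1)g\rangle\le C\mathfrak q(\psi),\qquad\sum_x\max_y|g_{xy}|^2\le C\frac{\ln J}J\,\mathfrak q(\psi).\tag{30}$$

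To see this, note that $\langle\Theta g,G_{xy}\Theta g\rangle$ equals $S\sum_{y'}|g_{xy'}-g_{yy'}|^2$, except that the terms $y'=x,y$ carry the weight $1-1/2S$. The first inequality is therefore immediate for $S\ge1$. For $S=1/2$, set $g_{xx}=g_{xx'}$ for a neighbor $x'$ of $x$. Each new difference is bounded along a path of at most four steps around $x$. (This is an elementary case of the extension to collisions used in [7].) The second inequality follows from the first and from $(t+1)^{-1}(y,y)\le C\ln J/J$.

**Lemma 4.** The numbers $\Gamma^\#=\langle B,(\mathcal K^\#+1)^{-1}B\rangle$ satisfy $\Gamma^\#\le CE_0$ and $|\Gamma^{\rm N}-\Gamma^{\rm D}|\le CE_0L^{-1/4}$.

*Proof.* Let $B'$ be a symmetric part of $B$ with $M$ nonzero rows. By (30) and duality, $\langle B',(\mathcal K+1)^{-1}B'\rangle\le CM\ln J/J$. This gives the first claim.

Let $B''$ be the part of $B$ with both sites at distance at least $d=\ell/\sqrt L$ from the lateral boundary. The remainder has $O(\ell^2m/\sqrt L)$ nonzero rows. By the Cauchy–Schwarz inequality, replacing $B$ by $B''$ changes $\Gamma^\#$ by $O(E_0L^{-1/4})$.

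For $B''$ we use the Combes–Thomas argument [11]. Let $\mathsf d$ be the distance from the boundary to the nearest magnon, capped at $d$. A hop changes $\mathsf d$ by at most one, so $\operatorname{Re}(e^{-a\mathsf d}\mathcal Ke^{a\mathsf d})\ge\mathcal K-CJa^2$. Take $a=c/\sqrt J$. The part of $(\mathcal K+1)^{-1}B''$ with a magnon on the boundary then has norm at most $Ce^{-c\sqrt L}\|B''\|$. The operator $\mathcal K^{\rm D}-\mathcal K^{\rm N}$ acts only on that part and has norm $O(J)$. The resolvent identity finishes the proof. ∎

Define $\eta$ by $\Theta\eta=(\mathcal K+1)^{-1}\Theta B_1$, using the extension in (30). Put $\kappa=\mathfrak q(\Theta\eta)$ and $b_0=\frac18\operatorname{tr}(U_1-U_2)^2$.

**Lemma 5.** We have
$$\kappa\approx\Gamma-\sum_p\frac{b_0}{2\epsilon_p+1},\qquad\kappa\le CE_0,\qquad\|\eta\|^2\le C\nu/E_1.\tag{31}$$
For unit vectors $\phi,\phi'\in\mathcal F_0$ and $\zeta=\Theta A^\dagger(\eta)\phi$, we have $\langle\Theta\phi',\zeta\rangle\approx0$ and
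$$(\mathcal K+1)\zeta\approx\Theta A^\dagger(B_1)\phi+\Theta A^\dagger(\eta)\mathcal T\phi,\qquad\langle\zeta,\Theta A^\dagger(B_1)\phi\rangle\approx\kappa.\tag{32}$$

*Proof.* Since $\sqrt\kappa\le\sqrt\Gamma+\|B_0\|\le L^C$, (30) gives $\|\eta\|\le L^C$. The kernel $B$ has no diagonal, so $(1-\Theta^2)B_1=-(1-\Theta^2)B_0\approx0$.

For a two-boson unit vector $g\in\mathcal F_0$, Lemma 3(a) now gives
$$\langle g,\eta\rangle\approx\langle\Theta g,\Theta\eta\rangle\approx\langle(\mathcal T+1)^{-1}g,B_1\rangle\approx0.$$
This proves $\langle\Theta\phi',\zeta\rangle\approx0$. It also removes the cross term when $\Gamma$ is expanded with $B=B_0+B_1$, which gives the first two claims in (31). The component of $\eta$ orthogonal to $\mathcal F_0$ has squared norm at most $\langle\eta,\mathcal T\eta\rangle/E_1\le C\kappa/E_1$. This gives the third.

Next apply $\mathcal T+J\mathcal W+1$ to $A^\dagger(\eta)\phi$ and commute the annihilation operators to the right. The terms acting only on $\eta$ give $\Theta A^\dagger(B_1)\phi$ after multiplication by $\Theta$. The terms acting only on $\phi$ give $A^\dagger(\eta)(\mathcal T+J\mathcal W)\phi$, and $J\mathcal W\phi\approx0$. The remaining term is
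$$J\sum_{\langle xy\rangle}a_x^\dagger a_y^\dagger\sum_{y'}(\eta_{xy'}-\eta_{yy'})a_{y'}^\dagger\,(a_x-a_y)\phi.$$
Its squared norm is at most $C\nu^3J^2(\kappa/J)(\varrho E_1/J)\approx0$. This proves the first relation in (32).

For the second relation, use the identity
$$a_x^2A^\dagger(g)\phi=g_{xx}\phi+2\sum_yg_{xy}a_y^\dagger a_x\phi+A^\dagger(g)a_x^2\phi.$$
It yields
$$\|(1-\Theta^2)^{1/2}A^\dagger(g)\phi\|^2\le C\sum_x|g_{xx}|^2+L^CJ^{-1}\|g\|^2.$$
The right side is negligible for $g=\eta$, by (30). It is at most $L^C$ for $g=B_1$, because $\|B_1\|^2\le C\ell^2m$. We may therefore drop $\Theta^2$ from the scalar product in (32).

Normal ordering then gives $\langle\eta,B_1\rangle\approx\kappa$, plus terms in which a leg of $B_1$ annihilates a boson of $\phi$. These are at most $C\nu^2\|\eta\|\,\|(\pi\otimes1)B_1\|\approx0$. ∎

### 4.4 Effective Hamiltonian

A subscript $\le\nu$ denotes compression to at most $\nu$ particles.

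**Lemma 6.** (a) $F[H^{\rm N}_{\le\nu}]\ge F[H_{\rm sw}^{\rm N}-C\nu^{-1}\mathcal T]-\kappa^{\rm N}-C$.

(b) There is a cell state, invariant under $(-1)^{\mathcal N}$, with $\mathcal N\le\nu+2$ and $\langle\mathcal K^{\rm D}\rangle\le L^C$, such that
$$\langle H^{\rm D}\rangle-Ts\le F[(H^{\rm D}_{\rm sw}+C\nu^{-1}\mathcal T)_{\le\nu}]-\kappa^{\rm D}+C.$$

*Proof.* Write $\psi=\Theta\phi+\xi$ with $\phi\in\mathcal F_0$, and put $\zeta=\Theta A^\dagger(\eta)\phi$. In (a), $\xi\perp\Theta\mathcal F_0$ is arbitrary with at most $\nu$ magnons. In (b), we choose $\xi=-\zeta$.

Let $\mathcal Q=\mathfrak q(\xi)+\langle\phi,(\mathcal T+1)\phi\rangle$. Lemmas 3 and 5 give, in both cases,
$$\|\xi\|^2\le C\nu^{-9}\mathcal Q,\qquad\|\zeta\|^2\le C\nu^{-9}\|\phi\|^2,\qquad\|A^\dagger(\eta)\mathcal T\phi\|^2\le C\nu^4\langle\phi,\mathcal T\phi\rangle.$$

Consider $\langle\xi,H^\#\Theta\phi\rangle$. The contributions of $\mathcal K$, $\mathsf B$ and $A^\dagger(B_0)$ are negligible multiples of $\mathcal Q$, by Lemma 3(a) and the exact or approximate orthogonality of $\xi$. The contribution of $Y$ is at most $C\nu\|\xi\|\|\phi\|$. The contribution of $B_1$ is given by (32). Therefore
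$$\langle\xi,H^\#\Theta\phi\rangle=\langle\xi,(\mathcal K+1)\zeta\rangle+O(\nu^{-2})\mathcal Q.$$
By (26) with $\theta=\nu^{-2}$, we have $\langle\xi,H^\#\xi\rangle=\mathfrak q(\xi)+O(\nu^{-2})\mathcal Q$. By (32),
$$\mathfrak q(\zeta)=\kappa\|\phi\|^2+O(\nu^{-2})\langle\phi,(\mathcal T+1)\phi\rangle.$$
We complete the square and use $\mathfrak q(\xi)\le2\mathfrak q(\xi+\zeta)+2\mathfrak q(\zeta)$. With Lemma 3(b), this gives
$$\langle\psi,H^\#\psi\rangle=\langle\phi,(H^\#_{\rm sw}-\kappa)\phi\rangle+(1+O(\nu^{-2}))\,\mathfrak q(\xi+\zeta)+O(\nu^{-1})\langle\phi,(\mathcal T+1)\phi\rangle.\tag{33}$$

For (a), the middle term is at least
$$\nu^{-2}\mathfrak q(\xi+\zeta)\ge c\nu^{10}\|\xi\|^2-\nu^{-2}\mathfrak q(\zeta).$$
The space of the $\xi$ has dimension at most $e^{C\nu\ln J}$, so it adds less to the partition function than the vacuum does. The min–max principle gives (a).

For (b), the middle term vanishes, and $\|\psi\|^2=(1+O(\nu^{-9}))\|\phi\|^2$. The form $H_{\rm sw}-\kappa$ is bounded by $C(\mathcal T+\nu)$ on $\mathcal F_0$, so normalization does not enlarge the error in (33). The map $\phi\mapsto\psi$ preserves parity. Hence (33) also holds for the parity even part of $H^{\rm D}$. We take the Gibbs state of that operator compressed to the range of the map, and apply the min–max principle. ∎

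### 4.5 Free energy of the quadratic Hamiltonian

**Lemma 7.** There is a number $\mathcal X(\mathbf n^*)=O(E_0)$, independent of $T$ and of the boundary condition, such that for $|\sigma|\le C/\nu$,
$$F[H^\#_{\rm sw}+\sigma\mathcal T]-\kappa^\#=\mathcal X(\mathbf n^*)+\frac{\ell^2m}{4\pi SJ}\Phi(T)+O(E_0L^{-1/4}).\tag{34}$$

*Proof.* The Neumann constant mode contributes $O(m)$, because of the extra term. All other eigenvalues are at least $c/L^2$. By lattice point counting, the number of modes with $(1+\sigma)\epsilon_p\le\epsilon$, for $\epsilon\le E_1$, is
$$\frac{\ell^2\epsilon}{4\pi SJ}+O\big(1+L\sqrt\epsilon+L^2\epsilon/\nu\big).$$

The frequencies of a mode with kinetic energy $\epsilon$ are the eigenvalues of $\Omega\ge\epsilon$, where
$$\Omega^2=(\epsilon+U_2)^{1/2}(\epsilon+U_1)(\epsilon+U_2)^{1/2}.$$
Without the extra term, its ground state energy $F_0(\epsilon)$ is increasing in $\epsilon$. It satisfies $-Cm/(1+\epsilon)\le F_0\le0$, by the Cauchy–Schwarz inequality on the pair terms for large $\epsilon$, and by $U_i\ge0$ for small $\epsilon$.

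In the ground state, the covariance of $\mathsf x$ is $\frac12(\epsilon+U_2)^{1/2}\Omega^{-1}(\epsilon+U_2)^{1/2}\le(\epsilon+C)/2\epsilon$. The same bound holds for $\mathsf y$. Each occupation number is thus at most $C/\epsilon$, and the Dirichlet extra term changes $\sum_pF_0$ by $O(L^2\ln J)$.

By summation by parts, $\sum_pF_0$ and $\sum_pb_0/(2\epsilon_p+1)$ depend on $\#$ and $\sigma$ only through $O(Lm+E_0/\nu)$. By Lemmas 4 and 5, the temperature independent part of (34) is therefore given, within the stated error, by the Neumann expression
$$\mathcal X=-\Gamma^{\rm N}+\sum_p\Big[F_0(\epsilon_p)+\frac{b_0}{2\epsilon_p+1}\Big].$$

For the thermal part, note that each $U_i$, including the Dirichlet extra term, differs by rank at most two from the circulant matrix with symbol $u_i$. The number of frequencies below $\omega$ is the number of negative eigenvalues of $\epsilon+U_1-\omega^2(\epsilon+U_2)^{-1}$. It differs by at most four from the circulant count. The latter equals $m$ times the corresponding fraction of the $k$ interval, up to $O(1)$, because $\omega^2$ is quadratic in $\cos k$. Hence
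$$T\operatorname{tr}\ln(1-e^{-\Omega/T})=mT\int\frac{dk}{2\pi}\ln(1-e^{-\omega/T})+O\big(T|\ln(1-e^{-\epsilon/T})|\big).$$
The error sums to $O(L^2)$. The main term is monotone in $\epsilon$, at most logarithmic at zero and exponentially small at infinity. Summation by parts gives (34). ∎

## 5 Free energy of the superlattice

### 5.1 Localization of a spin component

We use the method of [10]. Let $X$ have integer spaced spectrum. Suppose $\hat H=\sum_{|d|\le2}\hat H_d$, where $\hat H_d$ shifts $X$ by $d$. For a width $w\ge2$, choose a tent function $\chi_0$ supported in $[-w,w]$ with $\sum_k\chi_0(k)^2=1$. Then
$$\hat H':=\sum_k\chi_0(X-k)\hat H\chi_0(X-k)=\hat H-\sum_{d\ne0}\theta_d\hat H_d,\qquad0\le\theta_d=\theta_{-d}\le Cw^{-2}.$$
The map $\psi\mapsto(\chi_0(X-k)\psi)_k$ is an isometry. The min–max principle thus gives
$$\operatorname{Tr}e^{-\hat H'/T}\le\sum_k\operatorname{Tr}e^{-\hat H_{(k)}/T},\tag{35}$$
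where $\hat H_{(k)}$ is the compression of $\hat H$ to the window $|X-k|\le w$.

### 5.2 Lower bound

*Fixing the directions.* Write $\mathcal K=\mathcal K^{\rm N}$, and let $\boldsymbol\Sigma_z$ be the total spin of layer $z$ in the cell. Apply (35), with $w=\ell$, to the $3m$ Cartesian components of the $\boldsymbol\Sigma_z$ in turn.

At each step we select the window of lowest free energy. We add the penalty $\lambda(X-k)^2/\ell^2$, which is at most $\lambda$ in that window, and then remove the compression. Here $\lambda$ is a large constant. The operator $\mathcal K$ commutes with $X$, and the terms that shift $X$, including earlier penalties, have norm $O(\ell^2)$. There are $O(\ell^2)$ windows, so each step costs $O(\ln J)$. We obtain vectors $\mathbf a_z$ such that
$$F[\mathcal K+V_\Lambda]\ge F[\tilde H]-Cm\ln J,\qquad\tilde H=\mathcal K+V_\Lambda+\lambda\mathcal Z,\qquad\mathcal Z=\ell^{-2}\sum_z|\boldsymbol\Sigma_z-\mathbf a_z|^2.$$

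Choose $\mathbf n_z$ along $\mathbf a_z$. In a layer with total spin $\Sigma$ and component $\Sigma^3$ along $\mathbf n_z$, we have
$$|\boldsymbol\Sigma-\mathbf a|^2\ge\tfrac12\Sigma(\Sigma-\Sigma^3),\qquad|\boldsymbol\Sigma-\mathbf a|^2\ge2S\,\mathsf b^\dagger\mathsf b-S\ell^2.$$
The layer contains $S\ell^2-\Sigma^3$ magnons. Treating $\Sigma\ge S\ell^2/2$ and $\Sigma<S\ell^2/2$ separately, and using (15), we get
$$\mathcal N\le C(\mathcal Z+L^2\mathcal K),\qquad\mathcal N_0\le C(\mathcal Z+m).\tag{36}$$

By (23), the operator $\mathcal R=\tilde H+CE_0$ satisfies $\mathcal R\ge\frac12\mathcal K+\mathcal Z+E_0$. Equations (25), (26) and (36) then give
$$\mathcal N+\ell^2\mathcal E(\mathbf n)\le CL^2\mathcal R.$$
We may assume $F[\tilde H]\le CE_0$, since otherwise the bound (37) below is trivial. The entropy bound in (23) then gives $\langle\mathcal R\rangle\le CE_0$ in the Gibbs state of $\tilde H$. Thus $\mathcal E(\mathbf n)$ is negligible. By (7), $\mathbf n$ lies at a negligible distance from a classical ground state $\mathbf n^*$.

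*Restricting the magnon number.* Apply (35) to $\hat H=\tilde H+\nu^{-2}\mathcal K$, with $X=\mathcal N$ and $w=\nu/4$. By (26), $\hat H'-\tilde H\le C\nu^{-2}L^2\mathcal R$. The Gibbs variational principle gives $F[\tilde H]\ge F[\hat H']-C$.

There are $O(\ell^2m)$ windows, and each lies in $\mathcal N\ge\nu/2$ or in $\mathcal N\le\nu$. In a window of the first kind, $\hat H\ge\frac14\mathcal K+c\nu/L^2-CE_0$. Its free energy is at least $cL^4\gg E_0$.

In a window of the second kind, we take $\lambda$ large and use (26) and (36) to absorb $V_1$:
$$\hat H\ge(1+\nu^{-2})\mathcal K+Y+\mathcal N_0+\mathsf B+\mathsf B^\dagger-Cm.$$
Here $Y$ and $\mathsf B$ are the operators of (25) at $\mathbf n$. Choose the frames at $\mathbf n$ within a negligible rotation of those at $\mathbf n^*$. The changes in $Y$ and $\mathsf B$ then obey (26) with a negligible prefactor. They are absorbed by $\nu^{-2}\mathcal K+1$, so $\hat H\ge H^{\rm N}-Cm$ in this window.

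Lemmas 6(a) and 7 now give
$$F[\mathcal K^{\rm N}+V_\Lambda]\ge\mathcal X_0+\frac{\ell^2m}{4\pi SJ}\Phi(T)-CE_0L^{-1/4},\qquad\mathcal X_0=\inf_{\mathbf n^*}\mathcal X(\mathbf n^*).\tag{37}$$

*Assembling the cells.* Insert (21) and (22) into $Nf=\langle H\rangle-Ts$, using the Gibbs state of the torus. We drop the nonnegative exchange bonds between cells. By (19), (21) and translation invariance, the vertical cut bonds contribute at least $-CN\ln^2J/(mJ)$. The term $H_{\rm rem}$ and the dipolar tail contribute at least $-N/J$ times a negligible factor. Subadditivity of the entropy then bounds $f$ from below by (37) divided by $\ell^2m$, with the same order of error.

### 5.3 Upper bound

Choose $\mathbf n^*$ with $\mathcal X(\mathbf n^*)\le\mathcal X_0+1$. Take the product, over all cells, of the state in Lemma 6(b). Parity invariance gives $\langle\mathbf S_x\rangle=(S-\langle n_x\rangle)\mathbf n_z^*$. On bonds between cells we therefore have
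$$\langle G_{xy}\rangle\le S\langle n_x+n_y\rangle,\qquad\langle I_x\rangle\le C_1\langle n_x+n_{x+\mathbf e_3}\rangle,$$
which fixes $C_1$. These are the boundary terms included in (27).

In particular $\langle JH_0\rangle\le NL^C/J$, so $\langle H_{\rm rem}\rangle$ is $N/J$ times a negligible factor. The same holds for the upper bound in (20) with $\mathbf a_z=S\mathbf n_z^*$, because
$$|\chi*\mathbf S_x-S\mathbf n_z^*|^2\le C(\chi*n_x+b_1^{-2}).$$

It remains to remove the restriction $\mathcal N\le\nu$ in Lemma 6(b). The operator $\hat H=H^{\rm D}_{\rm sw}+C\nu^{-1}\mathcal T$ satisfies $\hat H\ge\frac12\mathcal T-CE_0$, by the bound on $F_0$. Moreover $\mathcal T\ge c\mathcal N/L^2$, $F[\frac14\mathcal T]\ge-CE_0$ and $F[\hat H]\le0$. The pair terms are bounded by $C(\mathcal T+\mathcal N+E_0)$.

The localization in $\mathcal N$ of Section 5.2 thus applies again. There are $O(\nu)$ windows inside $\mathcal N\le\nu$, and the others form a geometric series of sum less than one. Hence $F[\hat H_{\le\nu}]\le F[\hat H]+C\ln J$, and Lemma 7 gives the upper bound matching (37).

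We have proved
$$f(T)=\frac{\mathcal X_0}{\ell^2m}+\frac{\Phi(T)}{4\pi SJ}+O\Big(\frac{L^{-1/4}\ln^2J}J\Big).\tag{38}$$
The first term does not depend on $T$. Subtracting the limit $T\to0$ gives Theorem 1 with $\gamma=\delta/5$. All constants are uniform for bounded $h$, except the one in (7), which also needs $h$ bounded away from zero. ∎

## 6 Specific heat in perpendicular and longitudinal fields

Write the integrand of (13) as $\mathsf g(\omega^2)$. The function $\mathsf g$ is smooth on $[0,\infty)$, decays rapidly, and has $\mathsf g'<0$.

### 6.1 Maximum at the canting transition

For $h\ge h_c$, both $u_1$ and $u_2$ increase with $h$, so $\partial_h\mathcal C<0$.

For $h\le h_c$, the field enters only through $\sin^2\alpha=1-h^2/h_c^2$. We have
$$\frac{\partial u_2}{\partial\sin^2\alpha}=D_\perp-4j\cos k.$$
If $D_\perp\ge4j$, every frequency decreases as $h$ increases. Then $\mathcal C$ increases on all of $[0,h_c]$.

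In general, at $h=h_c$,
$$\frac{\partial\mathcal C}{\partial\sin^2\alpha}=-\int_{-\pi}^\pi\frac{dk}{2\pi}(D_\perp-4j\cos k)\int_{2j(1+\cos k)}^\infty\big|\mathsf g'\big(y(y+D_\parallel)\big)\big|\,(y+D_\parallel)\,dy.$$
The inner integral is positive and strictly decreasing in $\cos k$. Its average against $-\cos k$ is therefore positive. The displayed derivative is negative, so the left derivative in $h$ is positive. This proves Theorem 2(i).

### 6.2 Anisotropy at high field or high temperature

For $h\ge4j+D$, both factors of $\omega^2$ in (9) are larger for a longitudinal field. Hence $\mathcal C_\perp>\mathcal C_\parallel$.

For high temperatures, put $\bar u=(u_1+u_2)/2$. Then $\omega^2=(\epsilon+\bar u)^2-(u_1-u_2)^2/4$, and
$$\int_0^\infty\mathsf g(\omega^2)\,d\epsilon=\frac{\pi^2}3T-\bar u+O(1/T).$$
Averaging over $k$ gives
$$\lim_{T\to\infty}(\mathcal C_\perp-\mathcal C_\parallel)=\frac D2\min\Big(1,\frac h{4j+D}\Big)^2+(h-4j)_+-(h-4j-D)_+.$$
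This is positive for $h>0$, which proves Theorem 2(ii).

### 6.3 Reversal of the anisotropy at low temperature

Suppose $\omega^2=(\epsilon+2j(1+\cos k))(\epsilon+u(k))$ with $u>0$ everywhere. Near the soft point, $\omega^2\simeq u(\pi)(\epsilon+j(k-\pi)^2)$. Rescaling and dominated convergence give, as $T\to0$,
$$\mathcal C\sim\frac{8\pi^3}{15}\,\frac{T^3}{j^{1/2}\,u(\pi)^{3/2}}.$$

At $h=4j$ both field directions have this form. For a longitudinal field the system is at its transition, and $u(\pi)=D$. For a perpendicular field it is still canted, and
$$u(\pi)=(4j+D)\sin^2\alpha=\frac{D(8j+D)}{4j+D}.$$
Taking the ratio gives (14). By continuity, the reversal holds on an open set of fields and temperatures. ∎

## 7 Conclusion and discussion

For any fixed spin and strong in-plane exchange, the thermal free energy of the superlattice is given to leading order by the spin wave expression (10). We distinguish the three cases considered in [1].

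(a) Without dipolar interactions and anisotropy, the limiting specific heat already has a cusp maximum at the canting field. The curve of [1] was described as slowly decreasing below the transition. By Theorem 2(i), it must turn upward just before $h_c$.

(b) In a perpendicular field the cusp lies at $4j+D$. The couplings of [1], with $S=1/2$, give $4j=2$ K and $D\simeq5.3$ K. The cusp is then the global maximum at every temperature.

(c) In a longitudinal field the cusp lies at $4j$. The ordering $\mathcal C_\perp>\mathcal C_\parallel$ found in [1] holds at high field and at high temperature, but not in general. For the same couplings, the ratio (14) is about $1.44$.

By (13), each strict inequality between values of $\mathcal C$ holds for the interacting quantum model once $J_\parallel$ is large enough.

The theorem concerns the specific heat at a resolution that tends to zero as $J_\parallel\to\infty$. It does not describe a critical anomaly confined to a narrower temperature interval. The exponent $\gamma$ is small, and we give no numerical error bound at $J_\parallel/J_\perp=100$. As in [1], the model omits dipolar forces between layers, and the contribution of the spacer layers must be subtracted before comparing with a measurement.
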